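\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\df}{\mathfrak d}
\newcommand{\af}{\mathfrak a}
\newcommand{\cf}{\mathfrak c}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\quo}{/\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title[Superintegrability on every symplectic leaf]{Two-sided spin Calogero-Moser systems are superintegrable on every symplectic leaf}
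\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group and $L\subset G\times G$ a reductive subgroup, for instance $K_1\times K_2$. We prove that the spin Calogero-Moser system is superintegrable, with polynomial integrals, on every symplectic leaf of $T^*G\quo L$. No freeness, regularity or rank condition is needed. We determine the Poisson centralizer of the Hamiltonians, show that superintegrability persists on every joint level set, and identify the base with the quotient of an affine space of action variables by a finite group. For arbitrary Lie groups we prove a local version.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1} Many integrable particle systems are Hamiltonian reductions of free motion on a Lie group $G$ \cite{KKS}. Reduction of $T^*G$ by conjugations gives the spin Calogero-Moser systems, whose superintegrability goes back to \cite{R1}. Reduction by the left action of one subgroup $K_1$ and the right action of another subgroup $K_2$ gives the two-sided systems of \cite{FP,R}.

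The main result of Reshetikhin's paper \cite{R} is that two-sided systems are superintegrable under three assumptions. The group $K_1\times K_2$ must act generically freely on the preimage in $T^*G$ of the chosen coadjoint orbits. It must act generically freely on the image of this set in $\g^*\times\g^*$. Finally, the Hamiltonians must have full rank. The conclusion concerns general points of the largest stratum.

More is known for compact groups. Bolsinov and Jovanovi\'c \cite{BJ} treated geodesic flows on biquotients, and Zung \cite{Z} showed that integrability descends to the generic part of a quotient by a proper action. Feh\'er and Fairon \cite{F1,FF} proved superintegrability on the leaves of a dense open part of the principal orbit type; see also \cite{F2}. Singular strata were studied for the conjugation action by Chen, Jiang, Reshetikhin and Xiao \cite{CJRX} for $SU(3)$. Ma and Zhang \cite{MZ} treated $SU(n)$ over those simple spectra for which the spectral torus acts freely on the whole level set.

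\subsection*{2} We use the definition adopted in \cite{R}, which goes back to Nekhoroshev \cite{N}. A superintegrable system on a symplectic manifold $\cS$ of dimension $2n$ consists of Poisson maps
\begin{equation}\label{SI}
\cS\stackrel{p_1}\longrightarrow\cP\stackrel{p_2}\longrightarrow\cB,\qquad \dim\cP=2n-k,\quad\dim\cB=k,
\end{equation}
where the bracket on $\cB$ is zero and the fibers of $p_2$ are symplectic leaves. Functions on $\cB$ are the Hamiltonians. Functions on $\cP$ are the integrals, and they should form the Poisson centralizer of the Hamiltonians. When $\cP$ is singular, one asks that the fibers be closures of leaves. We allow $k=0$ and $k=n$.

\subsection*{3} We remove all three assumptions of \cite{R}. Our main result, Theorem \ref{main}, applies to any reductive $L\subset G\times G$ and any symplectic leaf $\cS$ of $T^*G\quo L$. The leaf may lie in the singular locus, the Lax matrix may be nowhere regular or semisimple on it, and the coadjoint orbits need not be closed. Besides the count of dimensions we prove three global statements.
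\begin{itemize}
\item The centralizer of the Hamiltonians in $\CC[\cS]$ is exactly the integral closure of the algebra of integrals of \cite{R}.
\item \emph{Every} fiber of $p_2$ is the closure of one leaf. \emph{Every} level set of the Hamiltonians is nonempty and coisotropic of codimension $k$, and carries $2n-2k$ independent polynomial integrals.
\item $\cB$ is the quotient of an affine subspace of $\hh^*$ by a finite group, and general fibers of $p_1$ are tori $(\CC^*)^k$.
\end{itemize}
The count and the description of the centralizer pass to all strata of real reductions by compact groups (Corollary \ref{real}). Without reductivity the polynomial statement is false. A local statement holds for every Lie group (Theorem \ref{Lie}).

The model for Theorem \ref{main} is the theory of the invariant moment map of a Hamiltonian $G$-variety, due to Knop \cite{Kn1,Kn2} and Losev \cite{Lo1,Lo2}. We take from it the passage to integral closures, the little Weyl group, and the form of the statements about fibers. That theory addresses the case $K_2=1$, where $G$ still acts after reduction. In the two-sided case this symmetry is lost, and we argue with the Poisson structure instead.

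\subsection*{4} Section \ref{setup} describes the leaves and states the main theorem, which is proved in Sections \ref{proof} and \ref{action}. Section \ref{general} treats real forms and arbitrary Lie groups. Section \ref{examples} contains examples and counterexamples. The appendices collect the facts on Poisson varieties that we use and prove an irreducibility theorem for conical families.

\section{Two-sided spin Calogero-Moser systems}\label{setup}

\subsection{The phase space}
Write $M=T^*G\simeq\g^*\times G$ and $D=G\times G$, with Lie algebra $\df$. The action of $D$ and its moment map are
\[
(a,b)(x,g)=(\Ad^*_ax,\,agb^{-1}),\qquad \Phi(x,g)=(x,-\Ad^*_{g^{-1}}x).
\]
A coadjoint orbit $\Omega$ carries the Kirillov-Kostant form $\omega_\Omega$, with the sign for which its inclusion is a moment map. For an orbit $\Omega\subset\df^*$, the set $\Phi^{-1}(\Omega)$ is empty or a single $D$-orbit. We have
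\begin{equation}\label{orbit}
\omega|_{\Phi^{-1}(\Omega)}=\Phi^*\omega_\Omega,\qquad \ker d_m\Phi=(\df m)^\perp\subset\df m .
\end{equation}
A subgroup $L\subset D$ has the moment map $\mu=\pi\Phi$, where $\pi:\df^*\to\lf^*$ is the restriction. Two-sided systems correspond to $L=K_1\times K_2$, and the usual spin systems to the diagonal $L=G$.

In Sections \ref{setup}--\ref{action}, $G$ is a connected complex reductive group and $L$ is a reductive algebraic subgroup of $D$, possibly disconnected. For standard invariant theory we refer to \cite{PV}. An affine Poisson variety is \emph{holonomic} if, for each $j$, the locus where the bracket has rank at most $j$ has dimension at most $j$. Such a variety has finitely many symplectic leaves (Appendix \ref{poisson}).

The following lemma is of a known type; compare \cite{Lo1,Lo2}. We prove it in the form we need.

\begin{lemma}\label{leaves}
Let $N$ be a smooth affine Poisson variety with a Hamiltonian $L$-action, moment map $\mu$ and quotient map $q:N\to N\quo L$. Let $N'\subset N$ be an $L$-stable holonomic Poisson subvariety, and let $Z$ be an irreducible subvariety of a fiber of $q(N')\to\lf^*\quo L$. Then there is a smooth irreducible locally closed $Y\subset N'$ such that
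\begin{enumerate}
\item $q$ maps $Y$ dominantly to $Z$, and $\mu$ is constant on $Y$;
\item each tangent vector to $Y$ is the value of the Hamiltonian vector field of an $L$-invariant regular function on $N$.
\end{enumerate}
In particular the fibers of $q(N')\to\lf^*\quo L$ are holonomic.
\end{lemma}

\begin{proof}
Each point of $Z$ is the image of a closed orbit. By Luna's stratification, the stabilizers $\Sigma$ of closed orbits are reductive and form finitely many conjugacy classes. Over $Z$ the values of $\mu$ lie in finitely many coadjoint orbits $\cO$. The fixed set $\cO^\Sigma$ is a finite union of orbits of the centralizer of $\Sigma$, because $T_\nu\cO^\Sigma\subset(\lf\nu)^\Sigma=\lf^\Sigma\nu$. Hence $Z$ is covered by the images of finitely many constructible sets of points with closed orbit, on each of which the stabilizer $\Sigma$, the leaf of $N'$ and the value of $\mu$ are constant. One of them contains a $Y$ satisfying (1).

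A vector $v\in T_yY$ is $\Sigma$-invariant and tangent to the leaf. So it is the image under the Poisson tensor of a $\Sigma$-invariant covector $\alpha$. Since $d\mu(v)=0$, this covector vanishes on $\lf y$. Thus it extends to an invariant section of the conormal bundle $J/J^2$, where $J$ is the ideal of $Ly$. By reductivity this section lifts to $f\in J^L$, and $d_yf=\alpha$. This proves (2).

By generic smoothness, $\dim Z$ is now at most the rank of the bracket at a general point of $Z$. This gives the last statement.
\end{proof}

Take $N=N'=M$. The map $M\quo L\to\lf^*\quo L$ is given by Casimir functions, and each of its fibers is a finite union of symplectic leaves. These are smooth connected locally closed subvarieties. In particular, the closure of each phase space $\cS(\cO_1,\cO_2)$ of \cite{R} is a finite union of leaves. If $Z$ lies in a leaf $\cS$, then (2) gives
\begin{equation}\label{form}
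q^*\omega_\cS=\omega\quad\text{on }Y.
\end{equation}

\subsection{Hamiltonians and integrals}
Let $\phi:M\quo L\to\df^*\quo L$ be induced by $\Phi$. Fix a leaf $\cS$ of dimension $2n$. Let $\cH_0\subset\cI_0\subset\CC[\cS]$ be the restrictions of $\CC[\g^*]^G$, evaluated at $x$, and of $\phi^*\CC[\df^*]^L$. Then $\cI_0$ is a Poisson algebra and $\cH_0$ is central in it. The varieties
\[
\cB_0=\Spec\cH_0\subset\g^*\quo G,\qquad\cP_0=\Spec\cI_0\subset\df^*\quo L
\]
are the closures of the images of $\cS$. These are the spaces used in \cite{R}.

On the image of $\Phi$, the Hamiltonians determine all $D$-invariant polynomials. Apply Lemma \ref{leaves} with $N=\df^*$ and with $N'$ a fiber of $\df^*\to\df^*\quo D$. We obtain:
\begin{equation}\label{hol}
\text{the fibers of }\ \overline{\phi(M\quo L)}\to\g^*\quo G\times\lf^*\quo L\ \text{ are holonomic.}
\end{equation}

Let $\cB$ and $\cP$ be the spectra of the integral closures of $\cH_0$ and $\cI_0$ in the field $\CC(\cS)$. They are normal and finite over $\cB_0$ and $\cP_0$. Since $\cS$ is smooth, these closures lie in $\CC[\cS]$, and we get dominant maps as in (\ref{SI}). The fields $\CC(\cB)$ and $\CC(\cP)$ are algebraically closed in $\CC(\cS)$, so general fibers of $p_1$, $p_2$ and $p_2p_1$ are irreducible. Put $k=\dim\cB$. Let $H\subset G$ be a Cartan subgroup, with Lie algebra $\hh$ and Weyl group $W$.

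\begin{theorem}\label{main}
For every symplectic leaf $\cS$ of $T^*G\quo L$ the following hold.
\begin{enumerate}
\item $\dim\cP=2n-k$. The algebras $\CC[\cB]$ and $\CC[\cP]$ are the Poisson centralizers of each other in $\CC[\cS]$.
\item Every fiber of $p_2$ is a finite union of symplectic leaves, and is the closure of one leaf of dimension $2n-2k$.
\item Every fiber of $p_1$ is isotropic. Every fiber of $p_2p_1$ is nonempty and coisotropic of pure codimension $k$, and $p_1$ maps each of its irreducible components dominantly to the corresponding fiber of $p_2$.
\item There are an affine subspace $\af\subset\hh^*$, whose direction is rational with respect to the weight lattice, and a group $\Gamma$ of transformations of $\af$ induced by elements of $W$, such that $\cB\simeq\af/\Gamma$ over $\hh^*/W$. Over a dense open subset of $\af$, linear functions on $\af$ generate an action of a torus $(\CC^*)^k$, and a general fiber of $p_1$ is a free orbit.
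\end{enumerate}
\end{theorem}

\section{Superintegrability}\label{proof}

\subsection{The balance of dimensions}
We use the following fact. Let $\Omega$ be a coadjoint orbit of a reductive group, $\gamma$ a one-parameter subgroup, and $z_0$ a point fixed by $\gamma$. Then
\begin{equation}\label{CG}
\text{every subvariety of }\{a\in\Omega\mid\lim_{t\to0}\gamma(t)a=z_0\}\text{ is isotropic.}
\end{equation}
Indeed, identify the Lie algebra with its dual. Choose a Borel subalgebra of the centralizer of $\gamma$ that contains $z_0$, and add the positive weight spaces of $\gamma$ to get a Borel subalgebra $\mathfrak b$. The set in (\ref{CG}) lies in $\Omega\cap(z_0+[\mathfrak b,\mathfrak b])$. This intersection is empty or Lagrangian \cite[\S3.3]{CG}, and subvarieties of isotropic varieties are isotropic \cite[Proposition 1.3.30]{CG}.

The use of the Hilbert-Mumford theorem in the next lemma follows Petukhov \cite{Pe}, who treats null cones at the zero level of the moment map; see also \cite{TZ}.

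\begin{lemma}\label{iso}
Every irreducible subvariety $Z$ of a fiber of $\phi|_\cS$ is isotropic.
\end{lemma}

\begin{proof}
Take $Y$ as in Lemma \ref{leaves}, and let $\nu=\mu(Y)$ and $\cO=L\nu$. The set $\Phi(Y)$ lies in one fiber of $\df^*\to\df^*\quo L$. Let $Lz_0$ be the closed orbit in this fiber. The fiber meets finitely many $D$-orbits, so after shrinking $Y$ we have $\Phi(Y)\subset\Omega$ for one of them. By (\ref{orbit}) and (\ref{form}) it suffices to prove that $\Phi^*\omega_\Omega$ vanishes on $Y$.

By the Hilbert-Mumford theorem, every point of the fiber is $L$-conjugate to a point contracted to $z_0$ by a one-parameter subgroup $\gamma$ of a fixed maximal torus of $L_{z_0}$. There are countably many such $\gamma$, so one of them serves a dense constructible subset of $Y$. Replacing $Y$ by a smooth variety that dominates it, we get morphisms $z:Y\to\Omega$ (given by $\Phi$) and $l:Y\to L$ such that $a=lz$ is contracted to $z_0$ by $\gamma$. Then $\pi a=l\nu$ is contracted to $\pi(z_0)$. We claim that
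\[
a^*\omega_\Omega=z^*\omega_\Omega+(\pi a)^*\omega_\cO .
\]
By invariance we may check this at a point where $l=1$. There $da(v)=dz(v)+dl(v)z$. Since $\pi z$ is constant, $dz(v)$ is skew-orthogonal to $\lf z$, so the cross terms vanish. The restriction of $\omega_\Omega$ to $\lf z$ is the pull-back of $\omega_\cO$, which proves the claim. By (\ref{CG}), applied to $D$ and to $L$, both $a^*\omega_\Omega$ and $(\pi a)^*\omega_\cO$ vanish. Hence $z^*\omega_\Omega=0$.
\end{proof}

\begin{lemma}\label{ineq}
Let $C$ be an irreducible component of a joint level set of the Hamiltonians in any leaf $\cS$. Then
\[
2\dim C\le\dim\cS+\dim\phi(C).
\]
If equality holds, then $C$ is coisotropic.
\end{lemma}

\begin{proof}
The Hamiltonian vector fields of $\cI_0$ preserve the level set, so they are tangent to $C$. Therefore $\overline{\phi(C)}$ is an irreducible Poisson subvariety. By (\ref{hol}) it is the closure of a leaf. So at a general $s\in C$ the span $\mathcal W$ of these fields maps onto the tangent space to $\overline{\phi(C)}$. Thus $T_sC=\mathcal W+\cF$, where $\cF$ is the tangent space to the fiber of $\phi|_C$.

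The space $\cF$ is skew-orthogonal to $\mathcal W$, since the differentials of $\cI_0$ vanish on it. It is isotropic by Lemma \ref{iso}. Hence $\cF\subset(T_sC)^\perp$, which gives
\[
\dim C-\dim\phi(C)\le\dim\cS-\dim C.
\]
In case of equality $(T_sC)^\perp=\cF\subset T_sC$.
\end{proof}

For a general level set, $\dim C=2n-k$ and $\dim\phi(C)\le\dim\cP-k$. Lemma \ref{ineq} gives $\dim\cP\ge2n-k$. On the other hand, the Hamiltonian vector fields of $\cH_0$ generically span a $k$-dimensional subspace of $\ker dp_1$. Consequently
\begin{equation}\label{dim}
\dim\cP=2n-k,\quad\text{and these fields span }\ker dp_1\text{ at a general point.}
\end{equation}
In particular, a function on $\cS$ that commutes with $\cH_0$ belongs to $\CC(\cP)$. Put $d=2n-2k$.

\subsection{The Poisson variety $\cP$}
An integral closure of a Poisson algebra in a larger field need not be closed under the bracket. In our case this follows from the fact that Hamiltonian flows lift from $\cP_0$ to $\cS$. Call a prime divisor of $\cP$ \emph{horizontal} if it dominates $\cB$, and \emph{vertical} otherwise.

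\begin{lemma}\label{horiz}
A function $F\in\CC[\cS]$ that commutes with $\cH_0$ has no pole along a horizontal divisor $E\subset\cP$.
\end{lemma}

\begin{proof}
Choose a dense Zariski open $V\subset\cP_0$ over which $p_1$ is smooth and surjective with connected fibers. Let $E_0\subset\cP_0$ be the image of $E$. General fibers of $E_0\to\cB_0$ have odd dimension $d-1$, so by (\ref{hol}) $E_0$ is not a Poisson subvariety. Hence there are $f\in\CC[\df^*]^L$ and a function $f'$ vanishing on $E_0$ such that $\{f,f'\}(p)\ne0$ at a general $p\in E_0$. The flow $\varphi_\tau$ of $f$ satisfies $\varphi_\tau(p)\in V$ for small $\tau\neq0$.

We show that the flow exists on $\cS\cap\phi^{-1}(U_1)$ for a uniform time, for some neighborhood $U_1$ of $p$ in the classical topology. Choose $\varepsilon>0$ such that the flow of $f$ on $\df^*$ exists for real $|\tau|\le\varepsilon$ on the closed orbit over $p$. The set of points where it exists for these times is open and $L$-stable, so it contains the whole fiber over $p$. The quotient map sends classically closed $L$-stable sets to closed sets \cite{Sch}. Therefore this set contains the preimage of a neighborhood $U_1$ of $p$. Each trajectory $z(\tau)$ lifts to $M$ as $a(\tau)m$, where $a(\tau)\in D$ solves the linear equation $\dot aa^{-1}=df(z(\tau))$. The projection of the lift to $M\quo L$ stays in one leaf, as required.

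Fix a small $\tau\ne0$ and a neighborhood $U\subset U_1$ of $p$ in $\cP_0$ with $\varphi_\tau(U)\subset V\cap U_1$. The flow gives a holomorphic symplectomorphism between the preimages of $U$ and $\varphi_\tau(U)$ in $\cS$, and it preserves the Hamiltonians. So $F\circ\varphi_{-\tau}$ commutes with $\cH_0$. By (\ref{dim}) it is constant on the fibers of $p_1$, and it descends to a holomorphic function on the preimage of $\varphi_\tau(U)$ in $\cP$. Since $\cP\to\cP_0$ is proper, this function is bounded after shrinking $U$. Thus $F$ is bounded over $U$, and it cannot have a pole along $E$.
\end{proof}

The bracket of two elements of $\CC[\cP]$ lies in $\CC[\cS]$ and commutes with $\cH_0$. It has no horizontal poles by Lemma \ref{horiz}. A vertical divisor lies in the zero set of a nonzero element of $\cH_0$, so there are no vertical poles by Lemma \ref{vert} of Appendix \ref{poisson}. As $\cP$ is normal, it is a Poisson variety. The algebra $\CC[\cB]$ is central in $\CC[\cP]$, being algebraic over $\cH_0$.

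\subsection{The fibers of $p_2$}
We include $\cS$ in a conical family. Grade $\CC[M]^L$ by the degree in $x$. For a graded subalgebra, consider the subalgebra of $\CC[\cS][t]$ generated by $t$ and the elements $t^jf|_\cS$, where $f$ is homogeneous of degree $j$. Applying this to $\CC[M]^L$, $\Phi^*\CC[\df^*]^L$ and $\CC[\g^*]^G$ gives irreducible varieties
\[
\widehat\cS_0\to\widehat\cP_0\to\widehat\cB_0 .
\]
Give $\CC(\cS)(t)$ the bracket $t^{-1}\{\,,\}_\cS$, with $t$ central. Since the bracket on $M$ has degree $-1$, these varieties are closed Poisson subvarieties of $(M\quo L)\times\CC$, $(\df^*\quo L)\times\CC$ and $(\g^*\quo G)\times\CC$. A homogeneous element of $\CC[\lf^*]^L$ of degree $j$ restricts to a constant multiple of $t^j$.

Let $\widehat\cS\to\widehat\cP\to\widehat\cB$ be their normalizations in $\CC(\cS)(t)$. The coordinate rings are nonnegatively graded by the degree in $t$, and $\CC[\widehat\cB]$ has only constants in degree zero. Over $t\ne0$ the map $\widehat\cP\to\widehat\cB$ is the product of $p_2$ with $\CC^*$. So the bracket is regular on $\widehat\cP$ where $t\ne0$, and by Lemma \ref{vert} it is regular everywhere. The fibers of $\widehat\cP\to\widehat\cB$ are finite over the holonomic varieties in (\ref{hol}), hence holonomic.

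Proposition \ref{cone} of Appendix \ref{cones} now shows that all these fibers are nonempty and irreducible of dimension $d$. Setting $t=1$ proves part (2) of Theorem \ref{main}.

\subsection{Level sets of the Hamiltonians}
For each value of $t$, the fiber of $\widehat\cS_0\to\CC$ is a Poisson subvariety of dimension $2n$ in one fiber of $M\quo L\to\lf^*\quo L$. So it is a finite union of leaves $\cS'$ with $\dim\cS'\le2n$. Let $C$ be a component of a level set of the Hamiltonians in $\cS'$. Then $\phi(C)$ lies in a fiber of $\widehat\cP_0\to\widehat\cB_0$, so its dimension is at most $d$. By Lemma \ref{ineq},
\begin{equation}\label{bound}
\dim C\le\tfrac12(\dim\cS'+d)\le2n-k,
\end{equation}
and the second inequality is strict if $\dim\cS'<2n$.

Since $\dim\widehat\cS-\dim\widehat\cB=2n-k$, the map $\widehat\cS\to\widehat\cB$ is equidimensional. It is therefore open (Appendix \ref{poisson}). Its image is $\CC^*$-stable and contains the vertex, so it is surjective.

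Set $t=1$. The normalization of $\overline\cS$ maps onto $\cB$ with fibers of pure dimension $2n-k$. By the strict form of (\ref{bound}), no component of a fiber lies over $\overline\cS\setminus\cS$. Hence $p_2p_1$ is surjective, and each component $C$ of each fiber has dimension $2n-k$. This forces equality in Lemma \ref{ineq} and $\dim p_1(C)=d$. So $C$ is coisotropic, and $p_1(C)$ is dense in the irreducible fiber of $p_2$. Together with Lemma \ref{iso}, this proves part (3).

\subsection{The centralizers}
Let $F\in\CC[\cS]$ commute with $\cH_0$. It lies in $\CC(\cP)$ and has no horizontal poles. By part (2) and a count of dimensions, a vertical divisor $E$ is a union of fibers of $p_2$. By part (3), $p_1(\cS)\cap E$ is dense in $E$. If $F$ had a pole along $E$, then $1/F$ would be regular and zero at a point of $p_1(\cS)$, which is impossible. Thus $F\in\CC[\cP]$.

Conversely, let $F\in\CC[\cS]$ commute with $\CC[\cP]$. By (\ref{dim}), $dF$ lies generically in the span of the differentials of $\cH_0$, so $F\in\CC(\cB)$. It has no poles because $p_2p_1$ is surjective. This proves part (1).

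\section{The variety $\cB$ and action variables}\label{action}

Here we prove part (4). The torus action is the algebraic analog of the one used in \cite{Kn2,FF,F2}.

\subsection{The torus action}
Put $\cf=\hh^*/W=\g^*\quo G$. Let $\cB'$ be the normalization of an irreducible component of $\cB\times_\cf\hh^*$. We have a finite map $\lambda:\cB'\to\hh^*$, and $\cB=\cB'/\Gamma$ for a subquotient $\Gamma$ of $W$ that acts faithfully on $\lambda(\cB')$.

The coroots that vanish identically on $\lambda(\cB')$ define a Levi subgroup $G_0$. Let $W_0$ be its Weyl group and $Z_0$ its connected center. Let $\hh^*_\circ\subset\hh^*$ be the set where no other coroot vanishes. The map $\cf_\circ=\hh^*_\circ/W_0\to\cf$ is \'etale, and
\[
\g^*\times_\cf\cf_\circ\simeq G\times_{G_0}\g^*_{0,\circ},
\]
where $\g^*_{0,\circ}\subset\g_0^*$ is the preimage of $\cf_\circ$. An element $\xi$ of the Lie algebra of $Z_0$ defines a function $\lambda_\xi$ on $\cf_\circ$, and hence on the \'etale cover $M\times_\cf\cf_\circ$ of $M$. At $x=\Ad^*_uy$, with $y\in\g^*_{0,\circ}$, its gradient is $\Ad_u\xi$. So its flow is
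\[
(x,g)\mapsto(x,\;u\exp(\tau\xi)u^{-1}g).
\]
These flows form an algebraic action of $Z_0$ that commutes with $D$. It descends to a Hamiltonian action on $\cS\times_\cf\cf_\circ$.

The map $\lambda$ takes values in $(\hh^*)^{W_0}$, which embeds in $\hh^*/W_0$. It follows that $\cB'_\circ=\lambda^{-1}(\hh^*_\circ)$ is a connected component of the normal variety $\cB\times_\cf\cf_\circ$. Thus $\cS_\circ=\cS\times_\cB\cB'_\circ$ is \'etale over $\cS$, and $Z_0$ acts on it with moment map $\lambda$. It is irreducible because general fibers of $p_2p_1$ are.

Let $A$ be the quotient of $Z_0$ that acts faithfully on $\cS_\circ$. It acts freely on a dense open subset. So the image of the moment map is dense in an affine subspace $\af$ parallel to $\operatorname{Lie}(A)^*$. Since $\lambda$ is finite, $\lambda(\cB')=\af$ and $\dim A=k$.

Over a general point of $\cB'$ the moment map is a submersion along the whole fiber, so all $A$-orbits there have dimension $k$. They lie in fibers of $p_1$. A general fiber of $p_1$ is irreducible of dimension $k$, so it is a single free orbit.

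\subsection{The map $\lambda:\cB'\to\af$ is an isomorphism}
By purity of the branch locus and simple connectedness of $\af$, it suffices to show that $\lambda$ is unramified in codimension one. Suppose it has ramification index $e>1$ along a prime divisor $E$.

Assume first that $E$ meets $\cB'_\circ$. By part (3), the moment map of $\cS_\circ$ then has a divisor of critical points. But its critical set is a finite union of fixed sets of nontrivial subtori of $A$. These are proper symplectic submanifolds and have codimension at least two, a contradiction.

Hence $\lambda(E)$ is the hyperplane cut out in $\af$ by some coroot $\alpha^\vee$. Put $\xi=\sum_{w\in W_0}w\alpha^\vee$. This is a cocharacter of $Z_0$, so the flow of $\lambda_\xi$ has period $2\pi i$. The function $\lambda_\xi$ vanishes to order $e$ along $E$.

Let $m$ be the order of the subgroup of $\Gamma$ that fixes $E$ pointwise. This subgroup acts faithfully on $\af$, fixes a hyperplane, and has rational linear parts. Therefore $m\le2$. Near a general point of $E$ choose coordinates $(u,v_2,\dots,v_k)$ such that $E=\{u=0\}$ and $(u^m,v_2,\dots,v_k)$ are coordinates on $\cB$. Write $v_1=u^m$. If $m=2$, the reflection changes the signs of both $u$ and $\lambda_\xi$, so $e$ is odd. In both cases $e>m$, and so
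\[
d\lambda_\xi=\sum_jc_j\,dv_j,\qquad c_j\to0\ \text{ as }u\to0 .
\]

By part (3) there is a point $s_0\in\cS$ over the chosen point of $E$. Let $X_j$ be the Hamiltonian vector fields of the $v_j$ near $s_0$. Take a general $s$ close to $s_0$, lift it to $\cB'$, and freeze the coefficients $c_j$ at this lift. Then the field $2\pi i\sum c_jX_j$ has a nonconstant trajectory $\sigma$ of period $1$ through $s$. As $s\to s_0$, this field tends to zero in $C^1$ on a fixed coordinate ball. So $\sigma$ stays in the ball and $|\ddot\sigma|\le\frac12|\dot\sigma|$. Since $\int_0^1\dot\sigma=0$, we get
\[
\max|\dot\sigma|\le\max|\ddot\sigma|\le\tfrac12\max|\dot\sigma|,
\]
a contradiction. This completes the proof of Theorem \ref{main}.

\section{Real forms and arbitrary Lie groups}\label{general}

\subsection{Reduction by compact groups}
Let $G_\RR$ be a real form of $G$, compact or not, and let $L_\RR\subset G_\RR\times G_\RR$ be a compact subgroup. The symplectic leaves of $T^*G_\RR/L_\RR$ are the connected orbit type strata of the reduced spaces \cite{SL}.

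\begin{corollary}\label{real}
Let $\cS_\RR$ be any such stratum, and let $k$ be the number of functionally independent polynomial Hamiltonians on it. Then $\RR[\df_\RR^*]^{L_\RR}$ provides exactly $\dim\cS_\RR-k$ independent integrals. An invariant polynomial function on $T^*G_\RR$ commutes with the Hamiltonians on $\cS_\RR$ if and only if its restriction is integral over the algebra of these integrals.
\end{corollary}

\begin{proof}
Let $L$ be the complexification of $L_\RR$. By approximation and averaging, invariant polynomials and smooth invariants have the same span of differentials at each point. Hence $\cS_\RR$ is immersed in the real locus of $M\quo L$, and along it the bracket has rank $\dim\cS_\RR$. It is connected and lies over one point of $\lf^*\quo L$. So it lies in one leaf $\cS$, and $\dim_\CC\cS=\dim_\RR\cS_\RR$. Being totally real, it is Zariski dense in $\cS$. Now apply Theorem \ref{main}(1).
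\end{proof}

\subsection{Arbitrary Lie groups}
Let $G$ be any real Lie group, which includes complex groups by restriction of scalars. Let $L\subset D$ be any Lie subgroup. We consider the two usual situations in which the reduced space at $m\in M$ is a symplectic manifold $\cS$.
\begin{itemize}
\item The action is proper and $\cS$ is the stratum through $m$ \cite{SL,BL}. We put $\Sigma=L_m$.
\item The stabilizer of $m$ is discrete and $\cS$ is the local reduced space. We put $\Sigma=1$.
\end{itemize}
In both cases $\cS$ is locally a quotient of the manifold $Y=M^\Sigma\cap\mu^{-1}(\mu(m))$. Its tangent space is $V/(V\cap\lf m)$, where $V=T_mY=(\ker d_m\mu)^\Sigma$.

Put $z=\Phi(m)$. Let $\cF_1$ and $\cF_2$ be the images in the tangent space to $\cS$ of
\[
V_1=\{v\in V\mid d\Phi(v)\in\lf z\},\qquad V_2=\{v\in V\mid d\Phi(v)\in\df z\}.
\]
They play the role of the kernels of the differentials of $\cS\to\df^*/L$ and $\cS\to\g^*/G$. The following argument adapts \cite[Theorem 2.1]{BJ}.

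\begin{theorem}\label{Lie}
At every point of $\cS$ we have $\cF_1=\cF_2^\perp\subset\cF_2$. On a dense open subset these spaces are tangent to two foliations, given locally by the fibers of $\cS\to\df^*/L$ and $\cS\to\g^*/G$. The projections to their local leaf spaces form a superintegrable system (\ref{SI}).
\end{theorem}

\begin{proof}
Let $F=\ker d_m\Phi$, so that $F^\Sigma\subset V$. Averaging over the compact group $\Sigma$ and using (\ref{orbit}), we get
\[
V_1=V\cap(F+\lf m)=F^\Sigma+V\cap\lf m,\qquad V_2=V\cap\df m=V\cap F^\perp=V\cap(F^\Sigma)^\perp .
\]
Since $V\cap\lf m$ is the kernel of $\omega|_V$, this gives $\cF_2=\cF_1^\perp$. The inclusion $\cF_1\subset\cF_2$ is clear.

On a dense open subset of $Y$ the dimensions of $\lf z$, $\df z$, $V_1$ and $V_2$ are locally constant. There a smooth curve is tangent to $V_1$ if and only if its image under $\Phi$ stays in one $L$-orbit, and similarly for $V_2$ and $D$. So both distributions are integrable.

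The Hamiltonian fields of the functions constant along $\cF_2$ span $\cF_1$. Thus these functions commute, and their centralizer consists of the functions constant along $\cF_1$. The Hamiltonian fields of the latter span $\cF_2$, so the fibers of $p_2$ are symplectic leaves.
\end{proof}

\section{Examples}\label{examples}

\subsection{The two symmetric pairs of \cite{R}}
Let $G$ be simple of rank $r$. We use the coordinates $(p,h,\mu,\mu')$ of \cite[Sections 2 and 3]{R} on the regular part of the phase space, where $\mu,\mu'$ are the spin variables.

Let $K_1=K_2$ be the fixed subgroup of the Chevalley involution. The Lax matrix is $p+\sum x_\alpha e_\alpha$, with $x_\alpha$ independent of $p\in\hh^*$. The terms of top degree in $p$ of the basic Hamiltonians are the basic $W$-invariants. So $k=r$ and $\af=\hh^*$ for all pairs of orbits. By Theorem \ref{main}, the Hamiltonians take all values in $\CC^r$, and all their level sets have codimension $r$.

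For the pair $G\subset G\times G$, let $\cO,\cO'\subset\g^*$ be nonzero orbits. Each spans $\g^*$, so $H$ acts on it with finite general stabilizer, and its projection to $\hh^*$ is dominant. Hence some component of $\{\mu_0+\mu'_0=0\}\subset\cO\times\cO'$ dominates $\hh^*$. As $p\to\infty$ in a regular direction, the two Lax matrices are conjugate to $p+\mu_0+o(1)$ and $-p+o(1)$, locally uniformly in the other variables. Their invariants are therefore independent, and $k=2r$ on the corresponding leaf. The same conclusions follow.

\subsection{The integral closure is needed}
Take $G=G_2$, $K_1=SL_3$, $K_2=1$ and the zero orbit. Then $\cS$ is the cotangent bundle of the complex $6$-sphere. The algebra $\cI_0$ is generated by the kinetic energy and by $14$ functions linear in the momenta, and $\cH_0$ consists of polynomials in the energy. All $21$ components of the moment map of $SO_7$ are linear in the momenta and commute with $\cH_0$. Thus the centralizer is strictly larger than $\cI_0$.

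\subsection{Reductivity is needed}
Take $G=SL_5$ and $K_2=1$, and let $K_1$ be generated by $H$ and the root subgroups of $E_{12},\dots,E_{15}$. In a finite dimensional $G$-module, a vector fixed by $K_1$ is killed by all $E_{j1}$, and so is fixed by $G$. Hence $\cI_0$ consists of functions of the second component of $\Phi$, and $\dim\cP+\dim\cB\le24+4$. But the leaf $T^*(K_1\backslash G)$ has dimension $32$.

Next take $L=1$ and $G=\CC^*\ltimes\CC^2$, with $\CC^*$ acting by scalars. Then $\CC[\g^*]^G=\CC$, while $\dim\Phi(M)=5$ and $\dim M=6$. So Theorem \ref{main}(1) fails in both examples, although Theorem \ref{Lie} applies.

\section{Conclusion}

Each leaf has a pair of invariants $(\af,\Gamma)$, a two-sided analog of the Cartan space and little Weyl group of Knop. We have not computed this pair for general $L$.

The definition of stratified superintegrability in \cite{CJRX} also asks for a global Hausdorff quotient of the real phase space by characteristic leaves. We make no claim about it. Ma and Zhang \cite{MZ} show that such a quotient can fail to be Hausdorff.

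\appendix

\section{Poisson varieties}\label{poisson}

We use the following standard facts \cite{Se,Ka1,Ka2}. If a derivation preserves an ideal, it preserves its radical and its minimal primes. The singular locus of an affine Poisson variety and the loci $\{\rk\le j\}$ are Poisson subvarieties. The normalization of a Poisson variety is Poisson.

The term holonomic is taken from \cite{Ka1}. In a holonomic variety the locus $\{\rk=j\}$ is smooth and symplectic of pure dimension $j$, and its connected components are the leaves. Each irreducible Poisson subvariety is the closure of a leaf, and so has even dimension. Holonomicity passes to Poisson subvarieties and to products. It also passes to the source of a finite Poisson morphism, because the rank at a point is at least the rank at its image.

We also use Chevalley's criterion \cite[14.4.4]{EGA}: a dominant equidimensional morphism from an irreducible variety to a normal variety is universally open.

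\begin{lemma}\label{vert}
Let $X\to X_1$ be a finite surjective morphism of irreducible affine varieties, with $X$ normal and $X_1$ Poisson. Suppose that a nonzero Casimir function on $X_1$ vanishes on a prime divisor $E\subset X$. Then the extension of the bracket to $\CC(X)$ is regular at a general point of $E$.
\end{lemma}

\begin{proof}
We may assume that $X_1$ is normal. The image of $E$ is a component of the zero set of a Casimir, so it is a Poisson subvariety. Near a general point of $E$ the map has the form $(u,v)\mapsto(w,v)=(u^e,v)$, and $\{w,v_i\}$ is divisible by $w$. Hence $\{u,v_i\}=u\{w,v_i\}/(ew)$ is regular.
\end{proof}

\section{Conical families}\label{cones}

We need Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}. It says that in the spectrum of a complete Noetherian local domain of dimension $N$, the zero set of $j$ elements of the maximal ideal cannot be disconnected by removing a closed subset of dimension less than $N-j-1$.

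\begin{proposition}\label{cone}
Let $\psi:X\to Y$ be a dominant morphism of normal irreducible affine varieties, given by a homomorphism of nonnegatively graded algebras, with $\CC[Y]_0=\CC$. Suppose that $X$ has a homogeneous Poisson bracket, that $\CC[Y]$ is central, and that the fibers are holonomic. Put $d=\dim X-\dim Y$.
\begin{enumerate}
\item[(a)] All fibers are nonempty of pure dimension $d$. The fiber $X_0$ over the vertex is irreducible.
\item[(b)] If $\CC(Y)$ is algebraically closed in $\CC(X)$, then all fibers are irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The rank of the bracket is at most $d$ at general points, hence everywhere. The fibers are holonomic, so their dimension is at most $d$. Thus $\psi$ is equidimensional and universally open. Its image is $\CC^*$-stable and contains the vertex, so it is all of $Y$.

The fixed locus $\Spec\CC[X]_0$ is irreducible, lies in $X_0$ and meets every component of $X_0$. So $X_0$ is connected. Two distinct components meet in a Poisson subvariety, which has dimension at most $d-2$ by parity. On the other hand, $X_0$ is the zero set of a homogeneous system of $\dim Y$ parameters of $\CC[Y]$, and the completed local rings of $X$ are domains by normality. By the connectedness theorem, distinct components cannot meet. Hence $X_0$ is irreducible.

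(b) Since $\psi$ is universally open, every component of $X\times_YX$ dominates $Y$. The generic fiber of $\psi$ is geometrically irreducible, so $X\times_YX$ is irreducible. Let $R$ be the normalization of its reduced variety, with the bracket induced from $X\times X$. The map $R\to Y$ satisfies the hypotheses of (a). So its fibers have pure dimension $2d$, and its central fiber $R_0$ is irreducible.

Consider the set of points of $R$ whose two projections to $X$ lie on the same leaf. Let $U$ be its interior in the classical topology. It is $\CC^*$-stable, because $\CC^*$ permutes the leaves.

We claim that $U$ meets $R_0$. Choose $x_0\in X_0$ of rank $d$, and functions $f_1,\dots,f_d$ with $\det\{f_i,f_j\}(x_0)\ne0$. Let $\varphi^i$ be their local flows. The map
\[
(\tau,x)\mapsto(x,\ \varphi^1_{\tau_1}\cdots\varphi^d_{\tau_d}x)
\]
from a small neighborhood of $(0,x_0)$ in $\CC^d\times X$ to $X\times_YX$ is holomorphic and injective. Its source is normal of dimension $\dim R$, so it lifts to $R$. The lift is an injective holomorphic map between normal spaces of the same dimension, hence open. Its image lies in $U$ and meets $R_0$, which proves the claim.

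Let $X'$ and $X''$ be components of the fiber of $\psi$ over a point $y$ other than the vertex. Some component $R'$ of the fiber of $R$ over $y$ maps onto $X'\times X''$. The closure of $\CC^*R'$ has dimension $2d+1$ and lies over a curve. Its fiber over the vertex is nonempty, so it has dimension at least $2d$ and equals $R_0$. Therefore $\CC^*R'$ meets $U$, and so does $R'$.

The open set $U\cap R'$ is Zariski dense in $R'$. So it contains a point whose projections lie in the open leaves of $X'$ and $X''$. These two leaves then coincide, and $X'=X''$.
\end{proof}

\begin{remark}
Let $X$ be an irreducible conical Hamiltonian variety of a connected reductive group $G$ in the sense of \cite{Lo2}. Let $C_{G,X}$ be the spectrum of the integral closure of $\CC[\g^*]^G$ in $\CC[X]^G$. By Lemma \ref{leaves}, the map $X\quo G\to C_{G,X}$ satisfies the hypotheses of Proposition \ref{cone}, so all its fibers are irreducible. This is the property (Irr) conjectured by Losev in the introduction to \cite{Lo2}. We do not know of an earlier proof.
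\end{remark}

\end{document}
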